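# Exact Tkachenko spectrum of a trapped, rapidly rotating Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-frequency elastohydrodynamic equations of a vortex lattice in a harmonic trap, keeping the spatial variation of both the density and the shear modulus. In the mean-field quantum Hall regime each mode is a single Zernike polynomial, and we obtain all the frequencies in closed form. For trap frequency $\omega_\rho$ and rotation rate $\Omega$, the fundamental axisymmetric mode of a two-dimensional cloud lies at $4.44(\omega_\rho-\Omega)$, and lattice rigidity raises the quadrupole surface mode 31% above its hydrodynamic frequency. In the Thomas-Fermi regime the modes of every angular momentum obey an explicit three-term recursion. We also derive the leading corrections to the shear modulus at both ends of the crossover, and find that small vortex cores stiffen the lattice.

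---

A lattice of quantized vortices resists shear and, as Tkachenko found [1], carries slow, nearly transverse waves. Their continuum theory was developed for helium [2,3], and was applied to atomic condensates by Baym [4] when the waves were seen at JILA [5]. In a uniform gas of density $n$, atomic mass $m$ and sound speed $s$, the long wavelength frequency is

$$
\omega_T^2=\frac{2C_2}{mn}\,\frac{s^2k^4}{4\Omega^2+s^2k^2}, \tag{1}
$$

where $C_2$ is the shear modulus, and $\hbar=1$ throughout. In the Thomas-Fermi regime, $\Omega\ll ms^2$, one has $C_2=n\Omega/8$. In the mean-field quantum Hall regime, $\Omega\gg ms^2$, the modulus is instead proportional to $n^2$. To describe a cloud of radius $R$, Ref. [4] supplemented Eq. (1) with two estimates. The first was an effective wavevector, $k=5.45/R$, taken from the incompressible calculation of Anglin and Crescimanno [6]. The second was a correction factor $1-\gamma\Omega/ms^2$ in the modulus, with $\gamma\sim4$.

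Later work refined both estimates, mainly numerically. The axisymmetric Thomas-Fermi modes were computed from sum rules by Cozzini, Pitaevskii, and Stringari [7], and by integration of the continuum equations by Sonin [8]. Finite arrays were studied with the Gross-Pitaevskii equation [9]. For the quantum Hall regime Sonin [10] gave the correct limiting modulus, and estimated the trap frequencies by inserting it in the Thomas-Fermi eigenvalues, which assume $C_2\propto n$. In the same regime, Ref. [11] treats the modes of a droplet of uniform density, and Ref. [12] establishes the static deformation of the trapped lattice. Cozzini, Stringari, and Tozzo [13] computed $C_2/n$ across the crossover and found that it has a maximum.

In this Letter we obtain the full low-frequency spectrum in the trap, including the nonaxisymmetric modes. The main result is the closed formula (12) for the quantum Hall regime. We then solve the Thomas-Fermi problem by the same method, and calculate the first corrections to $C_2$ in the two limits. The spectra are exact within the continuum theory at frequencies $\omega\ll\Omega$. That theory assumes zero temperature, many vortices, and many atoms per vortex. The moduli come from asymptotic expansions of the Gross-Pitaevskii energy, whose remainders we estimate but do not rigorously bound.

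In the rotating frame, let $\boldsymbol\epsilon$ be the vortex displacement, $\mathbf v$ the smoothed velocity, and $\Phi$ the phase fluctuation. The density fluctuation is $-\chi\dot\Phi$, where $\chi=\partial n/\partial\mu$. The linearized equations [2,4,8] are

$$
\mathbf v+2\boldsymbol\Omega\times\boldsymbol\epsilon=\frac{\nabla\Phi}{m},\qquad
\chi\ddot\Phi=\nabla\cdot(n\mathbf v),\qquad
2mn\,\boldsymbol\Omega\times(\dot{\boldsymbol\epsilon}-\mathbf v)=\frac{\delta E_{\rm el}}{\delta\boldsymbol\epsilon}, \tag{2}
$$

with

$$
E_{\rm el}=\int d^2r\left\{2C_1(\nabla\cdot\boldsymbol\epsilon)^2+C_2\left[(\partial_x\epsilon_x-\partial_y\epsilon_y)^2+(\partial_y\epsilon_x+\partial_x\epsilon_y)^2\right]\right\}.
$$

The coefficients depend on position through the local chemical potential. Measured from its value at the edge, this is $\mu_0w$, where

$$
w=1-\frac{r^2}{R^2},\qquad \mu_0=N_v\Delta,\qquad \Delta\equiv\frac{\omega_\rho^2-\Omega^2}{2\Omega}, \tag{3}
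$$

and $N_v=m\Omega R^2$ is the number of vortices. At rapid rotation $\Delta\simeq\omega_\rho-\Omega$.

If the first of Eqs. (2) is taken to define $\mathbf v$, the other two follow from the Lagrangian

$$
\mathcal L=\int d^2r\left[\tfrac12\chi\dot\Phi^2-\tfrac12mnv^2-mn\,\boldsymbol\Omega\cdot(\boldsymbol\epsilon\times\dot{\boldsymbol\epsilon})\right]-E_{\rm el}. \tag{4}
$$

To isolate the slow motion we write

$$
\boldsymbol\epsilon=\boldsymbol\epsilon_0+\frac{\hat z\times\mathbf v}{2\Omega},\qquad \boldsymbol\epsilon_0=-\frac{\hat z\times\nabla\Phi}{2m\Omega}.
$$

Up to a time derivative, the third term in (4) becomes

$$
-\frac{n}{4m\Omega}\,\hat z\cdot(\nabla\Phi\times\nabla\dot\Phi)+mn\,\mathbf v\cdot\dot{\boldsymbol\epsilon}_0-\frac{mn}{4\Omega}\,\hat z\cdot(\mathbf v\times\dot{\mathbf v}).
$$

We drop the last piece, which is of order $\omega/\Omega$ relative to $mnv^2$, and evaluate $E_{\rm el}$ at $\boldsymbol\epsilon_0$. Variation with respect to $\mathbf v$ then gives $\mathbf v=\dot{\boldsymbol\epsilon}_0$, so the error in $E_{\rm el}$ is also of relative order $\omega/\Omega$. Since $\nabla\cdot\boldsymbol\epsilon_0=0$, the modulus $C_1$ drops out. Integrating the first piece by parts, with $dn/dr=-2m\Omega\Delta\chi r$, we find

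$$
\mathcal L=\int d^2r\left[\frac\chi2\left(\dot\Phi^2+\Delta\,\dot\Phi\,\partial_\theta\Phi\right)+\frac{n|\nabla\dot\Phi|^2}{8m\Omega^2}-\frac{4C_2}{m^2\Omega^2}|\partial^2\Phi|^2\right]. \tag{5}
$$

Here $\zeta=x+iy=re^{i\theta}$, $\partial=\partial/\partial\zeta$, and $\bar\partial=\partial/\partial\bar\zeta$. In a uniform system Eq. (5) reproduces Eq. (1), and at small $k$ it is the known one-field theory of the Tkachenko wave [14]. The term in $\Delta$, produced by the density gradient, is the one responsible for Rossby waves [15].

The equilibrium compressibility, density, and pressure have the form

$$
\chi=\chi_0w^\alpha,\qquad n=\frac{\chi_0\mu_0\,w^{\alpha+1}}{\alpha+1},\qquad P=\frac{\chi_0\mu_0^2\,w^{\alpha+2}}{(\alpha+1)(\alpha+2)}. \tag{6}
$$

A two-dimensional gas has $\alpha=0$. The value $\alpha=1/2$ gives the column-integrated quantities of a cloud with an axial Thomas-Fermi profile. It applies when the vortices remain straight and the motion is slow enough to preserve axial equilibrium.

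We measure lengths in units of $R$ and define $\|f\|_\alpha^2=\int w^\alpha|f|^2d^2r/\pi$. A mode $\Phi\propto e^{il\theta-i\omega t}$ is then a stationary point of

$$
\begin{aligned}
\mathcal F={}&(\omega^2-l\Delta\,\omega)\|\Phi\|_\alpha^2+\frac{\omega^2\Delta}{4(\alpha+1)\Omega}\|\nabla\Phi\|_{\alpha+1}^2\\
&-\frac{4\Delta^2}{\chi_0\mu_0^2}\int\frac{d^2r}{\pi}\,C_2\left(|\partial^2\Phi|^2+|\bar\partial^2\Phi|^2\right).
\end{aligned}\tag{7}
$$

The edge is free, so the only restriction on $\Phi$ and its variations is that these integrals be finite. Polynomials are dense among such functions [16].

Polynomial solutions are familiar from trapped hydrodynamics without elasticity [17]. To include elasticity we use the generalized Zernike polynomials [18],

$$
Z^\alpha_{pq}=\sum_{k=0}^{\min(p,q)}\frac{(-1)^k[p]_k[q]_k}{k!\,[S]_k}\,\zeta^{p-k}\bar\zeta^{\,q-k},\qquad S=p+q+\alpha, \tag{8}
$$

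where $p,q=0,1,2,\dots$ and $[x]_k=x(x-1)\cdots(x-k+1)$. They carry angular momentum $l=p-q$. For $\alpha>-1$ they are orthogonal with weight $w^\alpha$, with norms

$$
h^\alpha_{pq}\equiv\|Z^\alpha_{pq}\|_\alpha^2=\frac{p!\,q!\,\Gamma(p+\alpha+1)\Gamma(q+\alpha+1)}{\Gamma(S+1)\Gamma(S+2)}. \tag{9}
$$

Term-by-term differentiation of (8) gives

$$
\partial Z^\alpha_{pq}=pZ^{\alpha+1}_{p-1,q},\qquad\bar\partial Z^\alpha_{pq}=qZ^{\alpha+1}_{p,q-1}. \tag{10}
$$

The first derivatives are therefore orthogonal with weight $w^{\alpha+1}$, and the second derivatives with weight $w^{\alpha+2}$. Since $|\nabla\Phi|^2=2|\partial\Phi|^2+2|\bar\partial\Phi|^2$, the first line of (7) is diagonal in this basis. Its entries are $D_{pq}h^\alpha_{pq}$, with

$$
D_{pq}=M_{pq}\,\omega^2-l\Delta\,\omega,\qquad M_{pq}=1+\frac{\Delta}{2\Omega}\left(p+q+\frac{2pq}{\alpha+1}\right). \tag{11}
$$

We turn first to the quantum Hall regime. With $g$ the coupling constant, the pressure is $P=\beta gn^2/2$, where $\beta=1.1596$, and $C_2=0.1191\,gn^2$ [10]. Thus

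$$
C_2=cP,\qquad c=0.2055,
$$

a relation unchanged by axial integration. By Eq. (6) the elastic term has precisely the weight $w^{\alpha+2}$, and so it too is diagonal. Equations (9) and (10) give

$$
\|\bar\partial^2Z^\alpha_{pq}\|^2_{\alpha+2}=q^2(q-1)^2h^{\alpha+2}_{p,q-2}=q(q-1)(p+\alpha+1)(p+\alpha+2)\,h^\alpha_{pq},
$$

and likewise for $\partial^2$ with $p\leftrightarrow q$.

Each $Z^\alpha_{pq}$ is therefore a normal mode, and because polynomials are dense these modes are complete. In this regime $\Delta/\Omega=\mu_0/N_v\Omega\ll1/N_v$, so $M_{pq}=1$ for all wavelengths longer than the vortex spacing. The secular equation is $\omega^2-l\Delta\,\omega-\Lambda_{pq}\Delta^2=0$, and the spectrum is

$$
\boxed{\;\omega_{pq}=\frac\Delta2\left[\,p-q+\sqrt{(p-q)^2+4\Lambda_{pq}}\,\right]\;} \tag{12}
$$

with

$$
\Lambda_{pq}=\frac{4c}{(\alpha+1)(\alpha+2)}\Big[q(q-1)(p+\alpha+1)(p+\alpha+2)+(p\leftrightarrow q)\Big]. \tag{13}
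$$

The other root, $-\omega_{qp}$, is the complex conjugate of the mode $(q,p)$. The frequencies are independent of both $g$ and the particle number. Table I lists several.

**Table I.** Quantum Hall mode frequencies $\omega_{pq}/\Delta$ in the rotating frame.

| $(p,q)$ | (0,2) | (2,0) | (0,3) | (3,0) | (1,2) | (2,1) | (2,2) | (3,3) |
|---|---|---|---|---|---|---|---|---|
| $l$ | −2 | 2 | −3 | 3 | −1 | 1 | 0 | 0 |
| $\alpha=0$ | 0.626 | 2.626 | 1.180 | 4.180 | 1.776 | 2.776 | 4.441 | 9.931 |
| $\alpha=1/2$ | 0.626 | 2.626 | 1.180 | 4.180 | 1.521 | 2.521 | 3.716 | 8.068 |

The mode $(1,0)$ is the center-of-mass oscillation, at the required frequency $\omega_\rho-\Omega$. The zero modes $(0,0)$ and $(1,1)$ are a global phase change and a rigid rotation. The third zero mode, $(0,1)$, slides the lattice under a stationary cloud, which costs no energy in the continuum limit.

The axisymmetric Tkachenko modes have $p=q=j\ge2$. In two dimensions they are Legendre polynomials, $\Phi\propto P_j(2r^2-1)$, with

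$$
\omega_{jj}=2\Delta\sqrt{c\,(j-1)j(j+1)(j+2)}. \tag{14}
$$

The first two frequencies are in the ratio $\sqrt5$, whatever the value of $c$. The fundamental, $4.44\Delta$, lies well below the earlier estimates. Reference [10] gives $6.19\Delta$, while Eq. (1) with $k=5.45/R$ and the correct central modulus gives $6.73\Delta$. Neither accounts for the faster falloff of the rigidity, as $n^2$, toward the edge.

Equation (12) also shows that the surface modes are not hydrodynamic in this regime, however large the cloud. For either value of $\alpha$,

$$
\omega_{l0}-\omega_{0l}=l\Delta,\qquad\omega_{l0}\,\omega_{0l}=4c\,l(l-1)\Delta^2. \tag{15}
$$

Without rigidity the quadrupole pair would lie at $2\Delta$ and $0$. It lies instead at $2.626\Delta$ and $0.626\Delta$, the latter being the lowest nonzero frequency in (12).

In the Thomas-Fermi regime, $C_2=n\Omega/8$, and the elastic term in (7) is

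$$
-\omega_0^2\left(\|\partial^2\Phi\|^2_{\alpha+1}+\|\bar\partial^2\Phi\|^2_{\alpha+1}\right),\qquad\omega_0^2=\frac{\Omega\Delta^2}{2(\alpha+1)\mu_0}.
$$

By Eq. (10) this term is diagonal in the polynomials $Z^{\alpha-1}_{pq}$, which (8) defines even for $\alpha=0$. Comparison of coefficients in (8) relates the two bases:

$$
Z^{\alpha-1}_{pq}=Z^\alpha_{pq}-\frac{pq}{S(S-1)}\,Z^\alpha_{p-1,q-1}.
$$

At fixed $l$ we label the polynomials by $j=\min(p,q)$ and expand $\Phi=\sum_ja_jZ_j^{\alpha-1}/\sqrt{h_j^\alpha}$. Using (9), we have

$$
\mathcal F=\sum_j\left(D_j|a_j-b_{j+1}a_{j+1}|^2-\omega_0^2K_j|a_j|^2\right), \tag{16}
$$

where $b_0=0$ and otherwise

$$
b_j^2=\frac{pq\,(S+1)}{(p+\alpha)(q+\alpha)(S-1)},\qquad
K_j=S(S+1)\left[\frac{q(q-1)(p+\alpha+1)}{q+\alpha}+(p\leftrightarrow q)\right].
$$

The first term of $K_j$ is absent for $q<2$, and the second for $p<2$. The modes thus obey

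$$
A_ja_j=b_jD_{j-1}a_{j-1}+b_{j+1}D_ja_{j+1},\qquad A_j=D_j+b_j^2D_{j-1}-\omega_0^2K_j. \tag{17}
$$

At large $j$ and $\omega\ne0$, we have $K_j\sim j^4$, $D_j\sim j^2$, and $b_j\to1$. One solution then has $|a_{j+1}/a_j|\sim j^{-2}$, while all solutions independent of it grow. Finite energy selects the decaying one, and the secular equation is

$$
A_0-\cfrac{b_1^2D_0^2}{A_1-\cfrac{b_2^2D_1^2}{A_2-\cdots}}=0. \tag{18}
$$

(At an accidental zero of a $D_j$ the chain splits in two, and each part is treated separately.) The roots with $\omega\ll\Omega$ give the modes of any $l$, from the incompressible limit, $\Delta\gg\Omega$, to the soft limit, $\Delta\ll\Omega$.

For $l=0$ the recursion yields a simple formula. Set $x_j=\sqrt{M_j}\,(a_j-b_{j+1}a_{j+1})$. Since $K_0=K_1=0$, Eq. (17) forces $x_0=x_1=0$, which expresses conservation of particle number and angular momentum. Solving (17) for the $a_j$ in terms of the $x_j$, we find that $\omega_0^2/\omega^2$ is an eigenvalue of the symmetric tridiagonal matrix

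$$
T_{jj}=M_j\left(\frac1{K_j}+\frac{b_{j+1}^2}{K_{j+1}}\right),\qquad
T_{j,j+1}=-\frac{b_{j+1}\sqrt{M_jM_{j+1}}}{K_{j+1}},\qquad j\ge2.
$$

In two dimensions its leading $2\times2$ block gives the fundamental frequency,

$$
\omega_T^2\simeq\frac{960\,\omega_0^2}{5M_2+M_3+\sqrt{(5M_2-M_3)^2+\tfrac{20}7M_2M_3}},\qquad M_j=1+j(j+1)\frac\Delta\Omega. \tag{19}
$$

This value of $\omega_T$ exceeds the exact root by less than 0.3% at every rotation rate [19]. In units of $\Omega/4mR^2$, Eq. (19) tends to $29.5$ at slow rotation and to $92.8\,(1-\Omega^2/\omega_\rho^2)$ at rapid rotation. Both numbers agree with the variational results of Ref. [7].

We next calculate how $C_2$ departs from its two limits in a uniform two-dimensional gas. In units $m=\Omega=1$, the lattice sites are complex numbers $a$, the cell area is $\pi$, and the reciprocal vectors are $G=2ia$. The shear $a\to a\cosh u+\bar a\sinh u$ costs energy $4C_2u^2$ per unit area. Because the first-order change vanishes, the cost is the same at fixed $n$ and at fixed $\mu$. With $t=|a|^2$, sixfold symmetry gives, for a radial function $F$,

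$$
\delta\sum_aF(t)=u^2\sum_a\frac{d}{dt}\left(t^2\frac{dF}{dt}\right)+O(u^3). \tag{20}
$$

Near the quantum Hall limit we expand in Landau levels, as is done for superconductors [20]. Level $\nu$ contains one state $\psi_\nu$ with the magnetic periodicity of the lattice, which we normalize to unit mean density. The Fourier coefficients of $\bar\psi_\nu\psi_0$ are the Landau form factors, $a^\nu e^{-t/2}/\sqrt{\nu!}$, times guiding-center phases that cancel in the following overlap. Up to an overall phase and complex conjugation,

$$
\beta_\nu\equiv\langle\bar\psi_\nu\psi_0|\psi_0|^2\rangle=\frac1{\sqrt{\nu!}}\sum_aa^\nu e^{-t}.
$$

An admixture $d_\nu\psi_\nu$ changes the energy per particle by $2\nu\Omega|d_\nu|^2+2gn\,\mathrm{Re}(\bar d_\nu\beta_\nu)$. Minimization gives the energy density

$$
E=n\Omega+\frac{\beta_0gn^2}2-\frac{g^2n^3}{2\Omega}\sum_{\nu\ge1}\frac{|\beta_\nu|^2}\nu+O\!\left(\frac{g^3n^4}{\Omega^2}\right). \tag{21}
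$$

Equation (20) applied to $\beta_0=\beta$ recovers $C_2=(gn^2/8)\sum_at(t-2)e^{-t}=0.11913\,gn^2$. More generally, the shear is generated by $\bar a\,\partial_a+a\,\partial_{\bar a}$, so that

$$
a^\nu e^{-t}\to\Big\{a^\nu+u\left[t(\nu-t)a^{\nu-2}-a^{\nu+2}\right]+u^2\left[t^2-(\nu+2)t+\tfrac\nu2\right]a^\nu+\cdots\Big\}e^{-t}.
$$

Only angular harmonics divisible by six survive the lattice sum. The omitted second-order terms have harmonics $\nu\pm4$, and so do not affect $|\beta_\nu|^2$ at order $u^2$.

Three shells suffice for the sums. Each has six sites, with $t=t_1,\,3t_1,\,4t_1$, where $t_1=2\pi/\sqrt3$, and with $a^6=t^3,\,-t^3,\,t^3$, respectively. For $\nu=2,4,\dots,14$ the coefficients of $u^2$ in $|\beta_\nu|^2/\nu$ are

$$
0.2271,\quad0.5824,\quad-0.3531,\quad0.0480,\quad0.0092,\quad-0.0033,\quad0.0003,
$$

with sum $0.511$. Hence

$$
C_2=0.1191\,gn^2\left(1-0.536\,\frac{gn}\Omega+\cdots\right). \tag{22}
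$$

The effect on the modes (14) follows from first-order perturbation theory in (7). The corrected equation of state has the form $n\propto w(1+\kappa w)$, with $\kappa$ small, which multiplies both $\chi$ and $n^2$ by $1+2\kappa w$. With $y=r^2$, the unperturbed compressional and elastic integrands are proportional to $P_j^2$ and $y^2(1-y)^2(P_j'')^2$. Both are symmetric under $y\to1-y$, so the mean of $w$ in each is $1/2$. Thus $\kappa$ cancels, and

$$
\omega_{jj}\to\omega_{jj}\left(1-0.134\,\frac{gn(0)}\Omega+\cdots\right). \tag{23}
$$

All ratios of axisymmetric frequencies, including $\sqrt5$, are therefore unchanged to first order in Landau level mixing.

In the opposite limit the cores have size $\xi=(2m\mu)^{-1/2}$, small compared with their spacing. Outside them, in units $m=\Omega=1$, the grand potential density is $-(\mu-|f|^2/2)^2/2g$, where $|f|$ is the microscopic flow speed. Since this potential is stationary in the phase, its first two orders in $\Omega/\mu$ may be evaluated with Tkachenko's incompressible flow:

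$$
4C_2u^2=\frac\mu{2g}\,\delta\langle|f|^2\rangle-\frac1{8g}\,\delta\langle|f|^4\rangle. \tag{24}
$$

The cores do not contribute at this order. By inversion symmetry, the lattice shape enters the flow near a core only through quadrupole and higher multipoles. These have no linear effect on the energy of a circular core, and their quadratic effect is of relative order $(\Omega/\mu)^2$, up to logarithms. Quantum pressure and the readjustment of the outer flow are of this same higher order.

The complex flow $f$ is the odd periodic solution of $\bar\partial f=\pi\sum_a\delta^2(\zeta-a)-1$. Its Fourier coefficients are $f_G=2/iG$, so $\langle|f|^2\rangle=\sum't^{-1}$, where the prime omits $a=0$. Near a site $f=1/\zeta+O(r)$, and therefore, with $f^2$ taken as a principal value,

$$
\bar\partial f^2=-2f-\pi\sum_a\partial\,\delta^2(\zeta-a).
$$

It follows that $(f^2)_G=8/G^2-\bar G/G$ for $G\neq0$, while the mean of $f^2$ is $\sum'f_Gf_{-G}=-\sum'a^{-2}$. Parseval's theorem gives

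$$
\langle|f|^4\rangle=\Big|{\sum}'a^{-2}\Big|^2+{\sum}'\left(1-\frac2t\right)^2. \tag{25}
$$

We regulate the sums by a factor $e^{-\eta t}$, with $\eta\to0$. The dependence on the cutoff is the same for all lattice shapes [21]. The terms then change under shear as follows.

By Poisson summation, $\sum'e^{-\eta t}$ does not change. Equation (20) gives $\delta\sum't^{-1}=u^2\eta^2\sum'te^{-\eta t}\to u^2$. It also gives $\delta\sum't^{-2}=2u^2\sum't^{-2}=\tfrac32Lu^2$. Here we use the standard sum $\sum'(j^2+jk+k^2)^{-2}=\pi^2L$, with

$$
L=1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots=0.78130.
$$

Finally, $\sum'a^{-2}$ vanishes for the triangular lattice, and to first order it becomes $-u\eta\sum'e^{-\eta t}\to-u$.

Altogether $\delta\langle|f|^2\rangle=u^2$ and $\delta\langle|f|^4\rangle=(6L-3)u^2$. Restoring units in Eq. (24), we obtain

$$
C_2=\frac\Omega{8g}\left[\mu-\frac34(2L-1)\,\Omega+\cdots\right]. \tag{26}
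$$

To eliminate $\mu$ we use the known first-order vortex contribution to the grand potential density, $(\mu\Omega/g)\left[\ln\left(\sqrt{\pi/m\Omega}/r_c\right)-1.321\right]$ [1,3], with effective core radius $r_c=\xi/1.464$ [22]. Differentiation with respect to $\mu$ gives $\mu=gn+\Omega\left[\tfrac12\ln(gn/\Omega)+0.479\right]$, and so

$$
C_2=\frac{n\Omega}8\left[1+\frac\Omega{2gn}\ln\frac{1.12\,gn}\Omega+\cdots\right]. \tag{27}
$$

The estimate $\gamma\sim4$ of Ref. [4] is thus replaced by $\gamma=-\tfrac12\ln(1.12\,ms^2/\Omega)$, which has the opposite sign. The ratio $C_2/n\Omega$ first rises above $1/8$, and by Eq. (22) it eventually falls to zero. It must therefore pass through a maximum, as found numerically in Ref. [13].

These results do not remove the discrepancy with the fastest JILA data [5]. The measured frequencies there are about a quarter of the quantum Hall estimate of Ref. [10], and so remain well below Eq. (14). Those clouds lie in the crossover region, and their modes are strongly damped [13]. Equation (27) does show that the leading core correction to the modulus cannot account for a softening of the modes. We have also not calculated the effect of the outermost rows of vortices, which can be large in small arrays [11].

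The most direct test of the present theory would be to excite both slow quadrupole modes of a large cloud in the quantum Hall regime. By Eq. (15), their difference measures $\omega_\rho-\Omega$, and their product then gives $C_2/P$ with no calibration of the density. In two dimensions Eqs. (14) and (15) further predict the parameter-free relation $\omega_{22}^2=12\,\omega_{20}\,\omega_{02}$.

---

[1] V. K. Tkachenko, Sov. Phys. JETP **22**, 1282 (1966); **23**, 1049 (1966); **29**, 945 (1969).

[2] G. Baym and E. Chandler, J. Low Temp. Phys. **50**, 57 (1983).

[3] E. B. Sonin, Rev. Mod. Phys. **59**, 87 (1987), which contains the compressible dispersion law; JETP Lett. **98**, 758 (2014).

[4] G. Baym, Phys. Rev. Lett. **91**, 110402 (2003).

[5] I. Coddington et al., Phys. Rev. Lett. **91**, 100402 (2003); V. Schweikhard et al., ibid. **92**, 040404 (2004).

[6] J. R. Anglin and M. Crescimanno, cond-mat/0210063. These authors also found that inhomogeneity splits the modes $\pm l$ in the incompressible limit.

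[7] M. Cozzini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **92**, 220401 (2004).

[8] E. B. Sonin, Phys. Rev. A **71**, 011603(R) (2005).

[9] T. P. Simula et al., cond-mat/0307130; L. O. Baksmaty et al., cond-mat/0307368; T. Mizushima et al., cond-mat/0308010.

[10] E. B. Sonin, Phys. Rev. A **72**, 021606(R) (2005). The modulus agrees with that found for superconductors by R. Labusch, Phys. Status Solidi **32**, 439 (1969). See also J. Sinova, C. B. Hanna, and A. H. MacDonald, Phys. Rev. Lett. **89**, 030403 (2002).

[11] B. Jeevanesan, C. Benzoni, and S. Moroz, arXiv:2202.10924.

[12] G. Di Fratta and V. V. Slastikov, arXiv:2612.37587.

[13] M. Cozzini, S. Stringari, and C. Tozzo, cond-mat/0509559.

[14] H. Watanabe and H. Murayama, Phys. Rev. Lett. **110**, 181601 (2013); S. Moroz, C. Hoyos, C. Benzoni, and D. T. Son, SciPost Phys. **5**, 039 (2018).

[15] H. Terças, J. P. A. Martins, and J. T. Mendonça, New J. Phys. **12**, 093001 (2010).

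[16] The weights in (7) are nonincreasing in $r$. The dilations $f(\mathbf r)\to f(\lambda\mathbf r)$, with $1/2\le\lambda<1$, are therefore uniformly bounded in each weighted $L^2$ norm. They tend to the identity on continuous functions as $\lambda\to1$, and hence on all functions of finite norm. Applying this to $\Phi$ and its derivatives shows that $\Phi(\lambda\mathbf r)\to\Phi$ in all the norms in (7). The dilated function is defined on a larger disk. It can thus be smoothed, and then approximated on the unit disk, together with two derivatives, by polynomials.

[17] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); M. Cozzini and S. Stringari, Phys. Rev. A **67**, 041602(R) (2003); F. Chevy and S. Stringari, ibid. **68**, 053601 (2003).

[18] A. Wünsche, J. Comput. Appl. Math. **174**, 135 (2005). We normalize the leading coefficient to unity. Since $Z^\alpha_{pq}\propto r^{|l|}e^{il\theta}P_{\min(p,q)}^{(\alpha,|l|)}(2r^2-1)$, Eq. (9) is the standard Jacobi norm.

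[19] For $\alpha=0$,
$$T_{jj}=\frac{M_j}{4(j-1)j(j+1)(j+2)},\qquad T_{j,j+1}^2=\frac{M_jM_{j+1}}{16j^2(j+1)^2(j+2)^2(2j+1)(2j+3)}.$$
Divide $T$ by $M_2$ and use $M_j/M_2\le j(j+1)/6$. Let $\lambda_+\ge1/96$ be the larger eigenvalue of the $2\times2$ block, with unit eigenvector $(x_2,x_3)$. Then $x_3^2\le T_{23}^2/(T_{22}-T_{33})^2<0.16$, and $T_{34}^2<1.84\times10^{-6}$. By interlacing, the second eigenvalue of $T$ is at most the largest absolute row sum of the block $j\ge3$, which is below $\tau=0.0056$. Temple's inequality then bounds the largest eigenvalue by $\lambda_+\le\lambda\le\lambda_++T_{34}^2x_3^2/(\lambda_+-\tau)<1.006\,\lambda_+$.

[20] D. Li and B. Rosenstein, Phys. Rev. B **60**, 9704 (1999), carry out this expansion for the triangular lattice.

[21] The regulator amounts to Gaussian smoothing of $f$ or $f^2$. Near a site, $f^2=\zeta^{-2}-2\bar\zeta/\zeta+\mathrm{const}+O(r^2)$, and only the last two terms depend on the lattice shape. The sole nonintegrable shape-dependent term in $|f|^4$ is the cross term of the constant with $\zeta^{-2}$, whose angular average is zero. Smoothing and excision of small disks therefore give the same shape dependence as the cutoff is removed.

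[22] V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7**, 858 (1958); C. J. Pethick and H. Smith, *Bose-Einstein Condensation in Dilute Gases* (Cambridge University Press, 2008), Ch. 9.
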